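\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{algorithm}{\textbf{Algorithm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cost}{\operatorname{cost}}
\allowdisplaybreaks

\begin{document}

\title{Systematic Codes for Deletions/Insertions of $0$'s with Order-Optimal Redundancy for Every Number of Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the redundancy of binary systematic codes which correct $t$ deletions and/or insertions of the symbol ``$0$''. Tallini, Alqwaifly and Bose encoded $k$ information bits into such codes of length $n\leq k+t\log_{2}k+o(t\log n)$. Here, for all $k$ and $t$, codes of length
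$$
n\leq k+t\lceil\log_{2}(k+t+1)\rceil+10t
$$
are given. For every fixed $t$, this is optimal up to an additive constant. Two further designs have redundancy $(2+o(1))\,t\log_{2}(k/t)$ when $k/t\to\infty$, and $(1+o(1))\,t$ when $t/k\to\infty$. It follows that the optimal redundancy is $\Theta(\min\{2^{k},t\log(2+k/t)\})$ for all $k\geq2$ and $t\geq1$. All these codes are constructed, encoded and decoded deterministically in time polynomial in $k+t$. For $t=o(k)$, a factor of at most $2+o(1)$ remains between the upper and lower bounds. Removing it is shown to be equivalent to attaining the Hamming bound asymptotically with ordinary binary codes.
\end{abstract}

\begin{IEEEkeywords}
deletion/insertion of zeros, sticky errors, systematic codes, $L_{1}$ distance, rational interpolation, algebraic-geometric codes.
\end{IEEEkeywords}

\section{Introduction}
\label{secintro}
When a transmission or storage device loses synchronization, symbols disappear from the data stream or are added to it. We consider the binary channel in which this can happen only to the symbol $0$. The deletion or insertion of one $0$ is called a $0$-error. For example, two deletions and one insertion turn $0100110$ into $101010$. Replacing each bit by its sum modulo $2$ with the preceding bit turns repetition (sticky) errors into $0$-errors, so codes for this channel also protect against sticky errors \cite{DOL10,TAL10,MAH17}.

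For binary words $X$ and $Y$, let $d(X,Y)$ be the least number of $0$-errors which change $X$ into $Y$. It is infinite if their Hamming weights differ. A block code is $t$-Symmetric $0$-Error Correcting ($t$-Sy$0$EC) if distinct codewords are at distance greater than $2t$. Such a code can simultaneously detect $t+1$ $0$-errors and all patterns consisting only of deletions or only of insertions \cite{TAL23}; that is, it is a $t$-Sy$0$EC/$(t+1)$-Sy$0$ED/AU$0$ED code.

\begin{definition}[systematic and efficient codes]
A systematic code with $k$ information bits and redundancy $r$ encodes each $X\in\{0,1\}^{k}$ as $\cE(X)=X\,C(X)$, with $C(X)\in\{0,1\}^{r}$. The least redundancy of a systematic $t$-Sy$0$EC code is denoted by $r(k,t)$. A family of codes is efficient if construction, encoding and decoding are deterministic and take time polynomial in $k+t$.
\end{definition}

The problem goes back to Levenshtein \cite{LEV65}. For fixed $t$, the best codes of length $n$ have redundancy $t\log_{2}n+O(1)$ \cite{LEV65,KOV18}. These codes come from the pigeonhole principle, and Kova\v{c}evi\'{c} and Tan \cite{KOV18} left their efficient encoding open. Encoders with redundancy asymptotic to $t\log_{2}n$, for fixed $t$, were given in \cite{DOL10,MAH17}; see also \cite{TAL10}. The best systematic design known to us is the recursive one of Tallini, Alqwaifly and Bose \cite{TAB23}. It works for all $k$ and $t$, and its redundancy is at most
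\begin{equation}
\label{eqold}
t\log_{2}k+O\left(t\sqrt{\log k}\,\log\log(t\log k)\right).
\end{equation}
Codes for arbitrary insertions and deletions can also be used, but they are more redundant. The systematic codes of \cite{CHE22,HAE19} have $O(t\log^{2}(k/t))$ check bits, and the recent non-systematic codes of \cite{GAB26} have redundancy $2t\log_{2}n+O(1)$ for fixed $t$.

The bound (\ref{eqold}) can be improved in two respects. Its second term, which pays for protecting the check bits, grows with $k$. Its first term has the wrong order of magnitude when $t=k^{1-o(1)}$. Our main result deals with both. Throughout, the constants implied by $O$ and $\Theta$ are absolute unless $t$ is said to be fixed.

\begin{theorem}[code designs]
\label{thmain}
For all $k,t\geq1$ there are efficient systematic $t$-Sy$0$EC/$(t+1)$-Sy$0$ED/AU$0$ED codes with $k$ information bits and each of the following redundancies:
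\begin{itemize}
\item[1)] $r\leq t\lceil\log_{2}(k+t+1)\rceil+10t$;
\item[2)] $r\leq2t\lambda+O(t\log\lambda)$, if $k\geq4t$, where $\lambda=\log_{2}(k/t)$;
\item[3)] $r\leq t+O(t^{3/4}k^{1/4})$, if $k\leq4t$.
\end{itemize}
\end{theorem}

\begin{theorem}[optimal redundancy]
\label{thopt}
Let $k\geq2$ and $t\geq1$.
\begin{itemize}
\item[1)] If $t\leq k$ then $\log_{2}\binom{k}{t}\leq r(k,t)\leq t\log_{2}k+13t$. In particular, $r(k,t)=t\log_{2}k+O(1)$ for fixed $t$.
\item[2)] In all cases, $r(k,t)=\Theta\left(\min\{2^{k},\,t\log_{2}(2+k/t)\}\right)$.
\item[3)] If $t/k\to\infty$ then the optimal length is $k+r(k,t)=(1+o(1))\min\{t,2^{k}-1\}$.
\end{itemize}
All three upper bounds are attained by efficient codes.
\end{theorem}

Ideally, one would prove that $r(k,t)=(1+o(1))\log_{2}\binom{k}{t}$ whenever $t=o(k)$. We do not prove this. It holds for $t=k^{o(1)}$, and for larger $t$ our bounds are a factor of at most $2+o(1)$ apart. The next theorem identifies this gap with a classical one. Let $A(n,2t+1)$ be the largest size of a binary code of length $n$ and minimum Hamming distance at least $2t+1$, and let $\rho(n,t)=n-\log_{2}A(n,2t+1)$.

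\begin{theorem}[equivalence with the Hamming metric]
\label{thequiv}
If $k\geq4t$ and $\lambda=\log_{2}(k/t)$ then
\begin{equation}
\label{eqequiv}
\rho\left(\left\lfloor\tfrac{k-1}{2}\right\rfloor,t\right)-\log_{2}(2t+1)
\leq r(k,t)\leq
\rho\left(\lceil\lambda\rceil(k+1),t\right)+O(t\log\lambda).
\end{equation}
Consequently, for each $\alpha\in[0,1]$, the ratios $r(k,t)/(t\lambda)$ and $\rho(k,t)/(t\lambda)$ have the same upper limit as $k/t\to\infty$ with $\log t/\log k\to\alpha$.
\end{theorem}

The design in part 1) of Theorem \ref{thmain} gives its check symbols no error correction of their own. A $0$-error in the check part costs the decoder one check symbol on average, and so does a $0$-error in the information part. A dyadic system of weight congruences keeps the check symbols synchronized with $O(1)$ bits each.

Several ingredients are known. The run length polynomial is that of the $\sigma$-codes \cite{TAL11,TAL23}. Recovering a multiset from evaluations of its polynomial is the set reconciliation method of Minsky, Trachtenberg and Zippel \cite{MIN03}, and wrong evaluations are handled as by Welch and Berlekamp \cite{WEL86}. Synchronization by repeated halving is familiar from document exchange \cite{IRM05,CHE22}. Parts 2) and 3) use algebraic-geometric codes \cite{GAR96,SHU01,KAT89,SKO90} and Forney's generalized minimum distance decoding \cite{FOR66}.

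Section \ref{secback} collects the facts needed about the metric. Section \ref{secsimple} presents a simple design, which Section \ref{secdesign} refines to prove part 1) of Theorem \ref{thmain}. Section \ref{secbase} describes the base codes from which parts 2) and 3) are obtained in Section \ref{secmany}. Theorems \ref{thopt} and \ref{thequiv} are proved in Section \ref{secred}, and Section \ref{secconcl} concludes.

\section{Background on $0$-Errors and the $L_{1}$ Metric}
\label{secback}
Let $l(X)$ and $w(X)$ be the length and the weight of a binary word $X$. With $w=w(X)$, write $X=0^{v_{0}}10^{v_{1}}1\cdots10^{v_{w}}$ and $V(X)=(v_{0},\ldots,v_{w})$. A $0$-error changes one entry of $V(X)$ by $\pm1$. Hence \cite{LEV65,TAL23},
\begin{equation}
\label{eqiso}
d(X,Y)=\|V(X)-V(Y)\|_{1}\quad\text{if }w(X)=w(Y).
\end{equation}
A finite distance between words of the same length is therefore even.

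For each code below, it is enough to give a decoder which returns $X$ from every $Y$ with $d(\cE(X),Y)\leq t$. Indeed, such a decoder forces the minimum distance to exceed $2t$, and so to be at least $2t+2$. Accept its output $X'$ only if $d(\cE(X'),Y)\leq t$, and declare a detected error otherwise or if a step cannot be carried out. Then $t+1$ errors are never miscorrected. More than $t$ errors of one type change the length by more than $t$, and so are detected.

The first lemma is essentially the concatenation property in \cite[Section IV]{TAB23}.

\begin{lemma}[parsing by weights]
\label{lemparse}
Let $A=A_{0}A_{1}\cdots A_{m}$, where $A_{1},\ldots,A_{m}$ begin with $1$, and let $w(Z)=w(A)$. There is a unique factorization $Z=Z_{0}Z_{1}\cdots Z_{m}$ in which $Z_{1},\ldots,Z_{m}$ begin with $1$ and $w(Z_{i})=w(A_{i})$ for all $i$. Moreover, $d(A,Z)=\sum_{i}d(A_{i},Z_{i})$.
\end{lemma}
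\begin{IEEEproof}
The cut between $Z_{i-1}$ and $Z_{i}$ must come just before the $1$ of rank $w(A_{0}\cdots A_{i-1})+1$. No cut divides a run of $0$'s, so the formula follows from (\ref{eqiso}).
\end{IEEEproof}

We call $Z_{i}$ the \emph{received version} of $A_{i}$. If the weights $w(A_{i})$ are known, it is found by counting $1$'s. The next lemma shows when the residue of a weight is enough.

\begin{lemma}[locating a boundary]
\label{lemcut}
Let $A=A'A''$ and $d(A,Z)<M$, with $M$ an integer. Then $w(A')$ can be computed from $Z$, $M$, $l(A)$, $l(A')$ and $w(A')\bmod M$.
\end{lemma}
\begin{IEEEproof}
Let $Z$ arise from $A$ by $e_{+}$ insertions and $e_{-}$ deletions, with $e_{+}+e_{-}\leq M-1$. The number $\delta=l(Z)-l(A)=e_{+}-e_{-}$ is known, and $e_{\pm}\leq(M-1\pm\delta)/2$. Consider the number of $1$'s among the first $l(A')$ symbols of a word, padded with $0$'s if necessary. An insertion changes it by $0$ or $-1$, and a deletion by $0$ or $+1$. If $\hat{w}$ is its value for $Z$, then
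$$
\hat{w}-\frac{M-1-\delta}{2}\leq w(A')\leq\hat{w}+\frac{M-1+\delta}{2}.
$$
This interval has length $M-1$, so it contains at most one integer of each residue class modulo $M$.
\end{IEEEproof}

\section{A Simple Systematic Code Design}
\label{secsimple}
Let $\F$ be a finite field containing $k+t+1$ distinct elements $\alpha_{0},\ldots,\alpha_{k},\gamma_{1},\ldots,\gamma_{t}$. For a word $Z$ of weight $w\leq k$ with $V(Z)=(v_{0},\ldots,v_{w})$, put
$$
\sigma_{Z}(z)=\prod_{i=0}^{w}(z-\alpha_{i})^{v_{i}}.
$$
The \emph{check symbols} of $X\in\{0,1\}^{k}$ are
\begin{equation}
\label{eqchecks}
s_{j}=\sigma_{X}(\gamma_{j}),\qquad j=1,\ldots,t.
\end{equation}
An estimate $\hat{s}$ of a sequence of symbols may contain erasures, written $*$. Its \emph{cost} is the number of erasures plus twice the number of wrong symbols.

\begin{lemma}[decoding from damaged check symbols]
\label{leminterp}
The word $X$ can be efficiently computed from any word $Y_{0}$ and any estimate $\hat{s}$ of (\ref{eqchecks}) such that $d(X,Y_{0})+\cost(\hat{s})\leq t$.
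\end{lemma}
\begin{IEEEproof}
Write $\sigma_{X}/\sigma_{Y_{0}}=P/Q$ with $P$ and $Q$ monic and coprime. By (\ref{eqiso}), $\deg P+\deg Q=d(X,Y_{0})$, and $\deg Q-\deg P=\delta$, where $\delta=l(Y_{0})-k$ is known. Let $J$ be the set of unerased positions of $\hat{s}$, and let $f$ of them be wrong. The hypothesis reads $2\deg P+\delta+2f\leq|J|$. Thus
$$
p=\left\lfloor(|J|-\delta)/2\right\rfloor\geq\deg P+f.
$$
The decoder solves the linear system
$$
P'(\gamma_{j})\,\sigma_{Y_{0}}(\gamma_{j})=\hat{s}_{j}\,Q'(\gamma_{j}),\qquad j\in J,
$$
for monic polynomials $P'$ and $Q'$ of degrees $p$ and $p+\delta$. One solution is $(P\Lambda,Q\Lambda)$, where $\Lambda$ is monic of degree $p-\deg P$ and vanishes at the $f$ points $\gamma_{j}$ with $\hat{s}_{j}$ wrong.

Let $(P',Q')$ and $(P'',Q'')$ be two solutions. Since $\sigma_{Y_{0}}(\gamma_{j})\neq0$, the polynomial $P'Q''-P''Q'$ vanishes at $\gamma_{j}$ for all $j\in J$. It is a difference of two monic polynomials of degree $2p+\delta\leq|J|$, so it is zero. Hence every solution gives $\sigma_{X}=\sigma_{Y_{0}}P'/Q'$. The multiplicities of $\alpha_{0},\ldots,\alpha_{w(Y_{0})}$ as roots of $\sigma_{X}$ are the entries of $V(X)$.
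\end{IEEEproof}

Choose $L$ with $\binom{L}{\lfloor L/2\rfloor}\geq|\F|$, and an injection $\beta$ from $\F$ to the words of length $L$ and weight $\lfloor L/2\rfloor$. The simple design is
\begin{equation}
\label{eqsimple}
\cE(X)=X\;1\beta(s_{1})\;1\beta(s_{2})\cdots1\beta(s_{t}),\qquad r=t(L+1).
\end{equation}
The decoder counts $1$'s from the right to find the received version of each block $1\beta(s_{j})$. It outputs $s$ if this version equals $1\beta(s)$, and $*$ if there is no such $s$. One $0$-error changes the length of a block and so gives an erasure. Thus a block with $e$ errors contributes at most $e$ to the cost. By Lemmas \ref{lemparse} and \ref{leminterp}, the code corrects $t$ $0$-errors.

This design already improves on (\ref{eqold}). However, fixing the weight of a block takes about $\frac{1}{2}\log_{2}L$ bits, which is unbounded. The next section removes this loss.

\section{Systematic Code Design with Dyadic Synchronization}
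\label{secdesign}
The idea is to fix the weights only modulo small numbers. A boundary in the middle of $2^{i}$ blocks gets a modulus of order $2^{i}$. The decoder can miss this boundary only when these blocks contain enough errors to pay for the loss of all their symbols. Since few boundaries need a large modulus, the total overhead is $O(t)$.

\subsection{Code Definition}
Let $b=\lceil\log_{2}(k+t+1)\rceil$ and $\F=GF(2^{b})$. Let $\nu(j)$ be the exponent of the largest power of $2$ dividing $j$. Define
\begin{gather*}
M_{j}=2^{\nu(j)+2}\quad(1\leq j<t),\qquad M_{t}=t+1,\\
\mu_{j}=\lceil\log_{2}M_{j}\rceil,\qquad
m_{j}=\left\lceil\frac{b+\mu_{j}+4}{2}\right\rceil,\qquad
R=\left\lfloor\frac{\sqrt{b+4}}{4}\right\rfloor.
\end{gather*}
For an integer $D$ with $|D|\leq R$, let $\cU_{j}(D)$ be the set of words $U\in\{0,1\}^{2m_{j}}$ such that $D+w(U)-m_{j}$ is a multiple of $M_{j}$ lying in $[-R,R]$.

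\begin{lemma}[number of admissible blocks]
\label{lemcount}
For all $j$ and all $|D|\leq R$, we have $|\cU_{j}(D)|\geq2^{b}$.
\end{lemma}
\begin{IEEEproof}
Write $m=m_{j}$. Since $t<2^{b}$, we have $\mu_{j}\leq b+1$, and so $(b+4)/2\leq m\leq b+3$. If $|x|\leq2R$ then $x^{2}\leq(b+4)/4\leq m/2$, and
$$
\binom{2m}{m+x}\bigg/\binom{2m}{m}=\prod_{i=1}^{|x|}\left(1-\frac{2i-1}{m+i}\right)\geq1-\frac{x^{2}}{m}\geq\frac{1}{2}.
$$
Also, $\binom{2m}{m}\geq4^{m}/(2\sqrt{m})\geq4^{m}/(2\sqrt{b+4})$. The number of multiples of $M_{j}$ in $[-R,R]$ is
$$
2\lfloor R/M_{j}\rfloor+1\geq\frac{R+1}{M_{j}}>\frac{\sqrt{b+4}}{4M_{j}},
$$
and each of them differs from $D$ by at most $2R$. Multiplying these estimates gives $|\cU_{j}(D)|\geq4^{m}/(16M_{j})\geq2^{b}$.
\end{IEEEproof}

Let $\beta_{j,D}$ map $\F$ bijectively onto the first $2^{b}$ words of $\cU_{j}(D)$ in lexicographic order. As $4^{m_{j}}\leq64\cdot4^{b}$, these maps can be tabulated in polynomial time. Starting from $D_{0}=0$, the encoder computes, for $j=1,\ldots,t$,
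$$
U_{j}=\beta_{j,D_{j-1}}(s_{j}),\qquad B_{j}=1U_{j},\qquad D_{j}=D_{j-1}+w(U_{j})-m_{j},
$$
with $s_{j}$ as in (\ref{eqchecks}). The codeword is
\begin{equation}
\label{eqcode}
\cE(X)=X\,B_{1}B_{2}\cdots B_{t}.
\end{equation}
By construction $|D_{j}|\leq R$ and $M_{j}$ divides $D_{j}$. Furthermore, for $0\leq a<j\leq t$,
\begin{equation}
\label{eqweight}
w(B_{a+1}\cdots B_{j})=W_{a,j}+D_{j}-D_{a},\qquad\text{where }W_{a,j}=\sum_{i=a+1}^{j}(m_{i}+1).
\end{equation}

\subsection{Decoding Algorithm}
In the following procedure, $Z$ and $D$ are the decoder's guesses for the received version of $B_{a+1}\cdots B_{c}$ and for $D_{a}$.

\begin{algorithm}[$Split(a,c,Z,D)$]
\label{algsplit}\rm\mbox{}\\
{\bf Input}: Integers $0\leq a<c\leq t$, a binary word $Z$ and an integer $D$.\\
{\bf Output}: Estimates $\hat{s}_{a+1},\ldots,\hat{s}_{c}\in\F\cup\{*\}$.\\
{\bf S1}: Suppose $c=a+1$. If $|D|\leq R$ and $Z=1\beta_{c,D}(s)$ for some $s\in\F$, output $s$; otherwise output $*$. In either case, exit.\\
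{\bf S2}: Choose $j$ with $a<j<c$ and $\nu(j)$ as large as possible.\\
{\bf S3}: Run the procedure of Lemma \ref{lemcut} on $Z$, with the known lengths of $A=B_{a+1}\cdots B_{c}$ and $A'=B_{a+1}\cdots B_{j}$, the modulus $M_{j}$ and the residue $W_{a,j}-D$. Let $w'$ be the result. Cut $Z=Z'Z''$ just before its $(w'+1)$-th $1$. If this is impossible, output $c-a$ erasures and exit.\\
{\bf S4}: Output $Split(a,j,Z',D)$ followed by $Split(j,c,Z'',D+w'-W_{a,j})$.
\end{algorithm}

\begin{lemma}[cost of $Split$]
\label{lemsplit}
Let $Y_{i}$ be the received version of $B_{i}$, and let $e_{i}=d(B_{i},Y_{i})$. The output of $Split(a,c,Y_{a+1}\cdots Y_{c},D_{a})$ has cost at most $e=e_{a+1}+\cdots+e_{c}$.
\end{lemma}
\begin{IEEEproof}
We use induction on $c-a$. Let $c=a+1$. If $e=0$, the output is correct. If $e=1$, the word $Y_{c}$ has the wrong length and the output is $*$. If $e\geq2$, there is nothing to prove.

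Let $c-a\geq2$. None of the $c-a-1$ integers between $a$ and $c$ is divisible by $2^{\nu(j)+1}$. Hence $c-a\leq2^{\nu(j)+1}=M_{j}/2$. If $e\geq M_{j}$, any output has cost at most $2(c-a)\leq e$.

Suppose $e<M_{j}$. By (\ref{eqweight}), the residue used in S3 is correct, so Lemma \ref{lemcut} gives $w'=w(B_{a+1}\cdots B_{j})$. Thus $Z'=Y_{a+1}\cdots Y_{j}$, $Z''=Y_{j+1}\cdots Y_{c}$ and $D_{a}+w'-W_{a,j}=D_{j}$. The inductive hypothesis applies to both calls in S4, and their costs add.
\end{IEEEproof}

\begin{algorithm}[decoding of the code (\ref{eqcode})]
\label{algdec}\rm\mbox{}\\
{\bf Input}: The received word $Y$.\\
{\bf Output}: An information word $X'$, or a detected error.\\
{\bf S1}: Run the procedure of Lemma \ref{lemcut} on $Y$, with $A=\cE(X)$, $A'=X$, the modulus $t+1$ and the residue $w(Y)-W_{0,t}$. Let $w'$ be the result. Cut $Y=Y_{0}Z$ just before its $(w'+1)$-th $1$.\\
{\bf S2}: Compute $\hat{s}=Split(0,t,Z,0)$.\\
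{\bf S3}: Compute $X'$ from $Y_{0}$ and $\hat{s}$ as in Lemma \ref{leminterp}.\\
{\bf S4}: Output $X'$ if the previous steps succeeded and $d(\cE(X'),Y)\leq t$. Otherwise, declare a detected error.
\end{algorithm}

\begin{theorem}[correctness of Algorithm \ref{algdec}]
\label{thcorrect}
Algorithm \ref{algdec} corrects $t$ $0$-errors in polynomial time, and the code (\ref{eqcode}) has redundancy at most $t(b+10)$. Thus part 1) of Theorem \ref{thmain} holds.
\end{theorem}
\begin{IEEEproof}
Let $d(\cE(X),Y)\leq t$. By (\ref{eqweight}), $w(X)=w(Y)-W_{0,t}-D_{t}$, and $t+1$ divides $D_{t}$. So S1 finds the received versions of $X$ and of $B_{1}\cdots B_{t}$. Lemmas \ref{lemparse} and \ref{lemsplit} give
$$
d(X,Y_{0})+\cost(\hat{s})\leq d(X,Y_{0})+\sum_{i=1}^{t}e_{i}=d(\cE(X),Y)\leq t.
$$
Hence $X'=X$ by Lemma \ref{leminterp}. The algorithm makes fewer than $2t$ calls of $Split$ and solves one linear system with at most $t$ equations, so it is efficient.

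The block $B_{j}$ has length $2m_{j}+1\leq b+\mu_{j}+6$. Since $\sum_{j<t}\nu(j)=\sum_{i\geq1}\lfloor(t-1)/2^{i}\rfloor\leq t-1$ and $\mu_{t}\leq t$, we have $\sum_{j}\mu_{j}\leq3(t-1)+t<4t$. The bound on the redundancy follows.
\end{IEEEproof}

\section{Base Code Designs}
\label{secbase}
For large $t$ we need codes for Hamming errors over fields with far fewer than $k$ elements. The methods of this section are known. We give the details because the bounds must be uniform in all parameters. Products of vectors are componentwise, and $\langle\cdot,\cdot\rangle$ is the standard bilinear form.

\begin{lemma}[evaluation spaces]
\label{lemspaces}
Let $\ell\geq8$ be a power of $2$, let $N\geq1$, and put $g=\lfloor3N/\ell\rfloor$. In time polynomial in $N\ell$, one can compute subspaces $\cL_{0}\subseteq\cL_{1}\subseteq\cdots\subseteq\cL_{N-1}$ of $GF(\ell^{2})^{N}$ with the following properties, whenever the indices are in range.
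\begin{itemize}
\item[1)] $\cL_{0}$ consists of the constant vectors, and $a+1-g\leq\dim\cL_{a}\leq\dim\cL_{a-1}+1$.
\item[2)] $\cL_{a}\cL_{a'}\subseteq\cL_{a+a'}$. If $f\in\cL_{a}\setminus\cL_{a-1}$ then $f^{2}\notin\cL_{2a-1}$.
\item[3)] A nonzero vector of $\cL_{a}$ has at most $a$ zero entries.
\item[4)] If $a\geq u+2g-1$, the projection of $\cL_{a}$ on any $u$ coordinates is surjective.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The next lemma is the basic decoding algorithm for algebraic-geometric codes \cite{SKO90}.

\begin{lemma}[errors and erasures]
\label{lemag}
Let $s<N$, and let $I$ be a known set of coordinates. Let $e\in GF(\ell^{2})^{N}$ have at most $u$ nonzero entries outside $I$, where $|I|+2u\leq s-3g$. Then $e$ can be computed in polynomial time from the values $\langle e,f\rangle$, $f\in\cL_{s}$.
\end{lemma}
\begin{IEEEproof}
We may take $u=\lfloor(s-3g-|I|)/2\rfloor$. Find a nonzero $f\in\cL_{|I|+u+g}$ which vanishes on $I$ and satisfies $\langle e,fh\rangle=0$ for all $h\in\cL_{u+2g}$. By 2), these are known linear conditions. By 1), some nonzero $f$ vanishes on $I$ and on the support of $e$, so a solution exists.

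For any solution, $ef$ has at most $u$ nonzero entries and is orthogonal to $\cL_{u+2g}$. By 4), $ef=0$. So $e$ is supported on the zero set of $f$, which has at most $|I|+u+g$ elements by 3). By 4), $\cL_{s}$ projects onto these coordinates. Hence the given values determine $e$ through a linear system.
\end{IEEEproof}

\begin{definition}[sketch]
A $t$-sketch of length $s$, for a given distance, is a map $h$ into $\{0,1\}^{s}$ such that $x$ can be recovered from $h(x)$ and any $y$ at distance at most $t$ from $x$. It is efficient if $h$ and the recovery take polynomial time.
\end{definition}

The saving in the following lemma is that of Katsman and Tsfasman \cite{KAT89} for binary subfield subcodes.

\begin{lemma}[sketches for Hamming errors]
\label{lemham}
For all $N,t\geq1$ there is an efficient $GF(2)$-linear $t$-sketch on $\{0,1\}^{N}$, for the Hamming distance, of length $O(t\log(2+N/t))$. If $N\geq4t$ and $\kappa=\log_{2}(N/t)$, its length is at most $2t\kappa+O(t\log\kappa)$.
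\end{lemma}
\begin{IEEEproof}
If $N<4t$, use the identity map. Otherwise, let $\ell$ be the least power of $2$ with $\ell\geq9\kappa N/t$. Then $g\leq t/(3\kappa)$, and $s=2t+3g<N$. By Lemma \ref{lemag} with $I=\emptyset$, it suffices that the sketch of $x$ determine $\langle x,f\rangle$ for all $f\in\cL_{s}$.

Call $a\in[1,s]$ a jump if $\cL_{a}\neq\cL_{a-1}$, and choose $f_{a}\in\cL_{a}\setminus\cL_{a-1}$ for each jump. These vectors and the all-one vector form a basis of $\cL_{s}$. If $a\leq s/2$ is a jump then so is $2a$, and we choose $f_{2a}=f_{a}^{2}$. For binary $x$ we have $\langle x,f_{a}^{2}\rangle=\langle x,f_{a}\rangle^{2}$.

So we store only the parity of $x$ and the values $\langle x,f_{a}\rangle$ for the jumps $a$ which are not twice a jump. The number of these jumps equals the number of jumps in $(s/2,s]$, which is at most $\lceil s/2\rceil\leq t+2g$. The length is at most $1+2(t+2g)\log_{2}\ell$. As $\log_{2}\ell\leq\kappa+\log_{2}\kappa+5$ and $g\leq t/(3\kappa)$, the lemma follows.
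\end{IEEEproof}

\section{Systematic Code Designs for Many Errors}
\label{secmany}

\subsection{Reduction to Hamming Errors}
\label{subsecreduce}
We first turn a sketch for Hamming errors into a sketch for $0$-errors, and then protect the sketch.

\begin{lemma}[sketches for $0$-errors]
\label{lemtransfer}
Let $k,t,M\geq1$. A $t$-sketch of length $s$ on $\{0,1\}^{M(k+1)}$ for the Hamming distance yields a $t$-sketch on $\{0,1\}^{k}$ for the distance $d$, of length
$$
s+O\left(\frac{t}{M}\log\left(2+\frac{Mk}{t}\right)\right).
$$
The new sketch is efficient if the given one is. In particular, there is an efficient $t$-sketch on $\{0,1\}^{k}$ for $d$ of length $O(t\log(2+k/t))$.
\end{lemma}
\begin{IEEEproof}
Pad $V(X)$ and $V(Y)$ with zeros to vectors $v,u\in\Z^{k+1}$. By (\ref{eqiso}), $\|u-v\|_{1}\leq t$. It suffices to recover $v$, because $w(X)=w(Y)$. Consider the usual embedding of a cycle of length $2M$ in the cube,
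$$
\Gamma(x)=\left(\left\lfloor\frac{x+i}{M}\right\rfloor\bmod2\right)_{0\leq i<M},\qquad x\in\Z.
$$
The word $\Gamma(x)$ determines $x\bmod2M$, and it differs from $\Gamma(x+1)$ in one bit. Applying $\Gamma$ entrywise, $\Gamma(u)$ and $\Gamma(v)$ are at Hamming distance at most $t$. We store the given sketch of $\Gamma(v)$, from which the decoder obtains $p=v\bmod2M$.

Write $v=p+2Mv'$, and let $u'$ be obtained by rounding each entry of $(u-p)/(2M)$ to a nearest integer. Rounding at most doubles the distance to the integer $v_{i}'$. Therefore $\|u'-v'\|_{1}\leq\lfloor t/M\rfloor$.

Repeat the construction for $v'$, now with $2$ in place of $M$ and with the sketch of Lemma \ref{lemham}, until the radius is $0$. The $i$-th repetition, $i\geq0$, has radius at most $t/(2^{i}M)$. The function $x\log(2+c/x)$ is increasing in $x$ for $c>0$, so the additional length is
$$
\sum_{i\geq0}O\left(\frac{t}{2^{i}M}\log\left(2+\frac{2^{i+1}M(k+1)}{t}\right)\right)
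=O\left(\frac{t}{M}\log\left(2+\frac{Mk}{t}\right)\right).
$$
The last statement follows by taking $M=1$ and the sketch of Lemma \ref{lemham}.
\end{IEEEproof}

\begin{lemma}[from sketches to codes]
\label{lemprotect}
A $t$-sketch $h$ of length $s$ on $\{0,1\}^{k}$ for the distance $d$ yields a systematic $t$-Sy$0$EC code with redundancy $s+O(t\log(2+s/t))$. The code is efficient if $h$ is.
\end{lemma}
\begin{IEEEproof}
Let $S=h(X)$. Let $T$ consist of $w(S)\bmod(t+1)$ and of the sketch of $S$ given by the last statement of Lemma \ref{lemtransfer}. Then $l(T)=O(t\log(2+s/t))$.

For a suitable $N=O(l(T)+t)$, the kernel of the sketch in Lemma \ref{lemham} is a binary code of length $N$ and dimension at least $l(T)$. It efficiently corrects $t$ Hamming errors. Encode $T$ in this code, and replace each $0$ by $110$ and each $1$ by $101$. Call the result $T^{*}$, and set
$$
\cE(X)=X\;1S\;T^{*}.
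$$
The redundancy is $s+1+3N$, as required.

The $N$ blocks of $T^{*}$ have weight $2$ and begin with $1$, so the decoder finds their received versions by counting $1$'s from the right. At most $t$ of them are damaged, and hence $T$ is recovered. The decoder now has the received version of $X1S$, and it knows $w(X)\bmod(t+1)$. By Lemma \ref{lemcut}, it finds the received versions of $X$ and $1S$. It recovers $S$ from $T$, and then $X$ from $S$.
\end{IEEEproof}

Let $k\geq4t$, $\lambda=\log_{2}(k/t)$ and $M=\lceil\lambda\rceil$. The additional length in Lemma \ref{lemtransfer} is then $O(t)$. So, by Lemma \ref{lemprotect}, a Hamming $t$-sketch of length $s=O(t\lambda)$ on $\{0,1\}^{M(k+1)}$ yields a systematic $t$-Sy$0$EC code with
\begin{equation}
\label{eqtransfer}
r\leq s+O(t\log\lambda).
\end{equation}
In Lemma \ref{lemham}, the length $N=M(k+1)$ gives $\kappa=\lambda+O(\log\lambda)$, and so $s\leq2t\lambda+O(t\log\lambda)$. This proves part 2) of Theorem \ref{thmain}.

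\subsection{Codes for Large $t/k$}
We now prove part 3) of Theorem \ref{thmain}. If $k/4\leq t\leq2^{16}k$, Lemmas \ref{lemtransfer} and \ref{lemprotect} give $r=O(t)=O(t^{3/4}k^{1/4})$.

Let $t>2^{16}k$, and let $\ell\geq16$ be the largest power of $2$ not exceeding $(t/k)^{1/4}$. Apply Lemma \ref{lemspaces} with $N=k\ell$, so that $g=3k$. The outer code is the dual of $\cL_{N-k-1}$, and its dimension is at least $k$. By Lemma \ref{lemag}, its codewords can be recovered from any estimate of cost less than
$$
\Delta=N-10k.
$$
In particular, its minimum Hamming distance is at least $\Delta$.

Put $\tau=\lceil(t+1)/\Delta\rceil$, and number the elements of $GF(\ell^{2})$ from $1$ to $\ell^{2}$. The inner word for the element $c$ is $1^{c}0^{\tau}1^{\ell^{2}-c}$. Inner words begin with $1$, have weight $\ell^{2}$, and are at mutual distance $2\tau$. The check part of $X$ is obtained by encoding $X$ in the outer code and replacing each symbol by its inner word. Distinct check parts are at distance at least $2\tau\Delta>2t$. The redundancy is
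$$
N(\ell^{2}+\tau)\leq k\ell^{3}+k\ell+(t+1)\frac{\ell}{\ell-10}=t+O(t^{3/4}k^{1/4}).
$$

Decoding follows Forney \cite{FOR66}. The received versions of the $N$ inner words are found by counting $1$'s from the right. For each $\theta=0,\ldots,\tau-1$, decode each of them to the inner word within distance $\theta$, or to $*$ if there is none. A block with $e$ errors can fail to be decoded correctly only if $\theta<e$. It can be decoded wrongly only if $\theta\geq2\tau-e$. Its cost, summed over all $\theta$, is therefore at most
\begin{equation}
\label{eqgmd}
\min\{e,\tau\}+\max\{0,e-\tau\}=e.
\end{equation}
So for some $\theta$ the total cost is at most $t/\tau<\Delta$, and the outer decoder returns $X$. Among the at most $\tau$ candidates, $X$ is the only one whose check part is within distance $t$ of the received check part. This completes the proof of Theorem \ref{thmain}.

\section{Redundancy Analysis}
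\label{secred}

\begin{IEEEproof}[Proof of Theorem \ref{thopt}]
1) Any two words of length $k$ with exactly $t$ zeros are at distance at most $2t$. Appending the same check part does not increase the distance. So these $\binom{k}{t}$ words need distinct check parts, which gives the lower bound. The upper bound follows from part 1) of Theorem \ref{thmain}, since $\lceil\log_{2}(k+t+1)\rceil\leq\log_{2}k+3$ for $t\leq k$.

For 2) and 3) we use two facts from \cite{TAL23,TAB23}. First, if $n\leq t+1$, any two words of length $n$ and equal weight are at distance at most $2t$. A $t$-Sy$0$EC code then has at most $n+1$ words. Hence
\begin{equation}
\label{eqlarge}
k+r(k,t)\geq\min\{t+2,\,2^{k}-1\}.
\end{equation}
Second, the systematic distinct weight code of \cite[Section III]{TAB23} has length $2^{k}-1$ and corrects any number of $0$-errors. Its check part makes the weight of the codeword equal to the integer with binary expansion $X$. We use it only when $2^{k}=O(k+t)$, in which case it is efficient.

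Part 3) follows from (\ref{eqlarge}), this code, and part 3) of Theorem \ref{thmain}. The upper bound in 2) follows from this code and parts 2) and 3) of Theorem \ref{thmain}.

It remains to prove the lower bound in 2). If $t\leq k/2$ then, by 1),
$$
r(k,t)\geq t\log_{2}(k/t)\geq\tfrac{1}{2}\,t\log_{2}(2+k/t).
$$
If $t>k/2$ then $r(k,t)\geq r(k,\lfloor k/2\rfloor)\geq\lfloor k/2\rfloor\geq k/3$. So (\ref{eqlarge}) gives $4r(k,t)\geq\min\{t+2,2^{k}-1\}$, while $t\log_{2}(2+k/t)\leq2t$.
\end{IEEEproof}

Non-systematic codes cannot be much shorter, by Levenshtein's packing argument \cite{LEV65}. Inserting $t$ zeros into a word of weight $w$ produces $\binom{w+t}{t}$ distinct words. So any $t$-Sy$0$EC code of length $n$ has at most
$$
\sum_{w=0}^{n}\binom{n+t}{w}\bigg/\binom{w+t}{t}
=\sum_{w=0}^{n}\binom{n+2t}{w+t}\bigg/\binom{n+2t}{t}
\leq2^{n+2t}\bigg/\binom{n+2t}{t}
$$
words. If it has $2^{k}$ words, then $n-k\geq t\log_{2}(k/t)-2t$. Thus, for fixed $t$, the code (\ref{eqcode}) is within an additive constant of the best code of any kind.

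\begin{IEEEproof}[Proof of Theorem \ref{thequiv}]
For the lower bound, let $m=\lfloor(k-1)/2\rfloor$. Map $x\in\{0,1\}^{m}$ to the information word
$$
X_{x}=10^{x_{1}}10^{x_{2}}\cdots10^{x_{m}}\,1\,0^{k-m-1-w(x)}.
$$
If $w(x)=w(y)$, then $d(X_{x},X_{y})$ is the Hamming distance between $x$ and $y$. Fix an optimal systematic code, and classify the words $x$ by the pair $(C(X_{x}),\,w(x)\bmod(2t+1))$. Two distinct words of one class at Hamming distance at most $2t$ would have equal weights. Their codewords would then be at distance at most $2t$, which is impossible. So each class has minimum Hamming distance at least $2t+1$. The largest class has at least $2^{m-r(k,t)}/(2t+1)$ words, which proves the lower bound.

For the upper bound, put $N=\lceil\lambda\rceil(k+1)$ and $\rho=\rho(N,t)$. The Hamming bound and Lemma \ref{lemham} give $t\lambda\leq\rho=O(t\lambda)$.

Suppose $t<\log_{2}k=\lambda+\log_{2}t$. Then $t<3\lambda$, and Theorem \ref{thopt} gives
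$$
r(k,t)\leq t\lambda+t\log_{2}t+13t\leq\rho+O(t\log\lambda).
$$

Suppose $t\geq\log_{2}k$. Take $\lceil N2^{\rho}\rceil$ independent uniform translates of an optimal binary code of length $N$ and distance $2t+1$. The expected number of words left uncovered is at most $2^{N}e^{-N}<1$, so some choice covers $\{0,1\}^{N}$. The index of the first translate containing a word is a Hamming $t$-sketch of length at most $\rho+\log_{2}N+2=\rho+O(t)$. Now (\ref{eqtransfer}) gives the upper bound.

Finally, let $k/t\to\infty$ and $\log t/\log k\to\alpha$. Replacing $k$ by $\lceil\lambda\rceil(k+1)$ or by $2k+1$ preserves both conditions and multiplies $\log_{2}(k/t)$ by $1+o(1)$. The error terms in (\ref{eqequiv}) are $o(t\lambda)$. Hence each of the two upper limits is at most the other.
\end{IEEEproof}

The constant $10$ in Theorem \ref{thmain} has not been optimized. At practical lengths the simple design (\ref{eqsimple}) is the shorter one, and Table \ref{tabcomp} compares it with the values in \cite[Table III]{TAB23}. For $k=2^{10}$ we take $|\F|=37^{2}$ and $L=13$, as $\binom{13}{6}=1716$. For $k=2^{20}$ we take the prime $|\F|=1299709$ and $L=23$, as $\binom{23}{11}=1352078$.

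\begin{table}[t]
\caption{Number of check bits for some values of $k$ and $t$.}
\label{tabcomp}
\centering
\begin{tabular}{|c|l||r|r|r|r|r|r|}
\hline
$k$ & design & $t=2$ & $t=4$ & $t=8$ & $t=16$ & $t=64$ & $t=256$\\\hline\hline
$2^{10}$ & \cite{TAB23} & 31 & 81 & 195 & 394 & 1661 & 4066\\
 & (\ref{eqsimple}) & 28 & 56 & 112 & 224 & 896 & 3584\\\hline
$2^{20}$ & \cite{TAB23} & 52 & 126 & 311 & 650 & 2658 & 10607\\
 & (\ref{eqsimple}) & 48 & 96 & 192 & 384 & 1536 & 6144\\\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}
\label{secconcl}
The redundancy of systematic codes for $0$-errors is now known up to an additive constant for fixed $t$, and up to a constant factor for all $k$ and $t$. Efficient codes attain both bounds. The differencing map of Section \ref{secintro} is a bijection which preserves prefixes, so every design here also gives a systematic code for sticky errors with the same redundancy.

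The count (\ref{eqgmd}) also confirms a conjecture in \cite[Section V]{TAB23}: Algorithm 2 of that paper is correct when its Reed--Solomon code has minimum distance $\lfloor t/\tau\rfloor+1$. In round $\xi$, its inner decoder corrects $\theta=\tau-\xi$ errors and never miscorrects fewer than $2\tau-\theta$. By (\ref{eqgmd}), some round has cost at most $\lfloor t/\tau\rfloor$, which the Reed--Solomon decoder corrects.

Two gaps remain. The bounds in part 1) of Theorem \ref{thopt} differ by $t\log_{2}t+O(t)$. For $t=k^{\alpha}$ with $0<\alpha<1$, our upper and lower bounds differ by the factor $\min\{1/(1-\alpha),2\}+o(1)$. The better of the BCH and Gilbert--Varshamov bounds differs from the Hamming bound by the same factor. By Theorem \ref{thequiv}, reducing this factor for $0$-errors is equivalent to reducing it for ordinary binary codes, which, as far as we know, is open.

\section*{Appendix}
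\begin{IEEEproof}[Proof of Lemma \ref{lemspaces}]
Suppose that a function field over $GF(\ell^{2})$ has genus at most $g$ and distinct rational places $P_{1},\ldots,P_{N},P$. Let $\cL_{a}$ be the set of vectors $(f(P_{1}),\ldots,f(P_{N}))$, where $f$ ranges over the Riemann--Roch space $L(aP)$. Evaluation is injective for $a<N$. Properties 1) and 4) follow from the Riemann--Roch theorem, 2) from the additivity of pole orders, and 3) from the fact that a nonzero function has as many zeros as poles \cite{STI09}. It remains to find such a field and to compute the spaces. If $N\leq\ell^{2}$, use the rational function field, for which $L(aP)$ consists of the polynomials of degree at most $a$.

Let $N>\ell^{2}$. We use the tower of Garcia and Stichtenoth \cite{GAR96},
$$
F_{m}=GF(\ell^{2})(x_{1},\ldots,x_{m}),\qquad x_{i+1}^{\ell}+x_{i+1}=\frac{x_{i}^{\ell}}{x_{i}^{\ell-1}+1}.
$$
The following facts are known \cite{GAR96,SHU01}.
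\begin{itemize}
\item The genus $g_{m}$ of $F_{m}$ is less than $\ell^{m}$. The pole of $x_{1}$ is totally ramified, with a single place $P_{\infty}$ above it.
\item The places $x_{1}=\alpha$ with $\alpha^{\ell}+\alpha\neq0$ split completely. They give a set $\Omega$ of $N_{m}=\ell^{m}(\ell-1)$ rational places, indexed by the values of $(x_{1},\ldots,x_{m})$.
\item The extension $F_{m}/F_{m-1}$ is Galois. In characteristic $2$, its group consists of the maps $x_{m}\mapsto x_{m}+\gamma$, $\gamma\in GF(\ell)$.
\item For $a<N_{m}$, the evaluations on $\Omega$ of a basis of $L(aP_{\infty})$ can be computed in time polynomial in $N_{m}$ \cite{SHU01}.
\end{itemize}

Choose the least $m$ with $N_{m}\geq N$. Then $m\geq2$ and $N_{m}<\ell N$. So the Galois group of $F_{m}/F_{m-1}$ has a subgroup $H$ with $N\leq N_{m}/|H|<2N$. Let $F$ be its fixed field. The $N_{m}/|H|$ orbits of $H$ on $\Omega$ correspond to rational places of $F$, and we take $N$ of them as $P_{1},\ldots,P_{N}$. Let $P$ be the place below $P_{\infty}$. By the Hurwitz formula, the genus of $F$ is at most
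$$
1+\frac{g_{m}-1}{|H|}<1+\frac{2N}{\ell-1}\leq\frac{3N}{\ell},
$$
where the last step uses $\ell\geq8$ and $N>\ell^{2}$. Being an integer, it is at most $g$.

Finally, $L(aP)$ is the $H$-invariant part of $L(a|H|P_{\infty})$. For $a<N$ we have $a|H|<N_{m}$, so evaluation on $\Omega$ is injective on the latter space. A function in it is therefore $H$-invariant if and only if its evaluation vector is constant on the orbits of $H$. Thus $\cL_{a}$ is obtained from the output of \cite{SHU01} by linear algebra, in time polynomial in $N\ell$.
\end{IEEEproof}

\end{document}
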